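\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{sta}{}[thm]

\newcommand{\BvN}{Birkhoff--von Neumann}
\newcommand{\PMc}{\mbox{PM-compact}}
\tikzset{vx/.style={circle,draw,fill=white,inner sep=0pt,minimum width=6pt}}

\title{PM-compact Birkhoff--von Neumann graphs:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The perfect matching polytope of a graph $G$ is the convex hull of the
incidence vectors of its perfect matchings. The graph is \BvN\ if
non-negativity and the degree equations suffice to describe this polytope, and
it is \PMc\ if any two vertices of the polytope are adjacent. By classical
results, $G$ has both properties precisely when it has no two disjoint cycles
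whose deletion leaves a graph with a perfect matching.

\smallskip
Carvalho, Kothari, Wang and Lin determined all such matching covered graphs of
minimum degree at least three. Their proof rests on the tight cut
decomposition, on an earlier solution of the bipartite case, and on the brick
generation theorem of Norine and Thomas.

\smallskip
We give a short proof of their theorem that uses none of these. We find a
$4$-cycle whose deletion leaves a unique perfect matching, and we recover the
graph by following alternating paths away from that cycle.
\end{abstract}

\tableofcontents

\section{The perfect matching polytope}

All graphs are finite and have no loops. Multiple edges are allowed, and two
parallel edges form a cycle of length two. A path is {\it odd} or {\it even}
according to its number of edges. A graph is {\it matchable} if it has a
perfect matching; this includes the graph with no vertices. A connected graph
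with at least one edge is {\it matching covered} if each of its edges lies in a
perfect matching. For a subgraph $H$ of $G$, we write $G-H$ for $G-V(H)$.

\subsection{\BvN\ graphs and \PMc\ graphs}

Let ${\mathcal Poly}(G)\subseteq\mathbb{R}^{E(G)}$ be the convex hull of the
incidence vectors of the perfect matchings of a matchable graph $G$. Each point
of ${\mathcal Poly}(G)$ is non-negative, and its coordinates on the edges at
any one vertex add up to one. If every vector with these two properties lies in
${\mathcal Poly}(G)$, then $G$ is {\it \BvN}. If the $1$-skeleton of
${\mathcal Poly}(G)$ is a complete graph, then $G$ is {\it \PMc}.

\subsection{Conformal bicycles}

A subgraph $H$ of $G$ is {\it conformal} if $G-H$ is matchable. A {\it
conformal bicycle} consists of two vertex-disjoint cycles whose union is
conformal. In a matchable graph the two cycles have the same parity, and the
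bicycle is called {\it odd} or {\it even} accordingly. We call a graph {\it
bicycle-free} if it has no conformal bicycle.

\smallskip
The next two theorems translate the polyhedral properties into this language.
The first comes from Balas \cite{bala81}, and the second from Balinski and
Russakoff \cite{baru74} and Chv\'atal \cite{chva75}.

\begin{thm}\label{thm:odd}
A matchable graph fails to be \BvN\ exactly when it has an odd conformal
bicycle.
\end{thm}

\begin{thm}\label{thm:even}
A matchable graph fails to be \PMc\ exactly when it has an even conformal
bicycle.
\end{thm}

\subsection{Main result}

An {\it odd wheel} consists of an odd cycle, the {\it rim}, and one more vertex,
the {\it hub}, which is joined to each vertex of the rim by a {\it spoke}. In
particular, $K_4$ is an odd wheel. The graph $K_4\odot K_{3,3}$ consists of a
$K_{2,3}$ with color classes $\{a_1,a_2\}$ and $\{b_1,b_2,b_3\}$, a triangle
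$(t_1,t_2,t_3)$, and the three edges $b_it_i$. Adding the edge $a_1a_2$ gives
the {\it Murty graph}; see Figure~\ref{fig:murty}.

\begin{figure}[!htb]
\centering
\begin{tikzpicture}
\node[vx,label=left:$a_1$] (a1) at (0,0.7) {};
\node[vx,label=left:$a_2$] (a2) at (0,-0.7) {};
\node[vx,label=above:$b_1$] (b1) at (2,1.2) {};
\node[vx,label=above:$b_2$] (b2) at (2,0) {};
\node[vx,label=below:$b_3$] (b3) at (2,-1.2) {};
\node[vx,label=right:$t_1$] (t1) at (4.8,1.2) {};
\node[vx,label=above:$t_2$] (t2) at (3.6,0) {};
\node[vx,label=right:$t_3$] (t3) at (4.8,-1.2) {};
\foreach \i in {1,2,3} {\draw (a1)--(b\i)--(a2); \draw (b\i)--(t\i);}
\draw (t1)--(t2)--(t3)--(t1);
\draw[dashed] (a1)--(a2);
\end{tikzpicture}
\caption{$K_4\odot K_{3,3}$ and, with the dashed edge, the Murty graph}
\label{fig:murty}
\end{figure}

Our purpose is to give a new proof of the following theorem of Carvalho,
Kothari, Wang and Lin \cite{ckwl20}.

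\begin{thm}[The Main Theorem]\label{thm:main}
Let $G$ be a matching covered graph of minimum degree at least three. The
following statements are equivalent.
\begin{enumerate}[(i)]
\item $G$ is both \BvN\ and \PMc.
\item $G$ is bicycle-free.
\item $G$ belongs to this list:
(a) $K_2$ with multiple edges;
(b) $K_{3,3}$;
(c) $K_4$, where multiple edges are allowed provided that no two cycles are
vertex-disjoint;
(d) an odd wheel on at least six vertices, where spokes may be multiple;
(e) $K_4\odot K_{3,3}$;
(f) the Murty graph, where $a_1a_2$ may be multiple.
\end{enumerate}
\end{thm}

The proof in \cite{ckwl20}, which is the only earlier one that we know, first
reduces the problem to bricks. That reduction uses tight cuts, a theorem of
Carvalho, Lucchesi and Murty \cite{clm04} on \BvN\ graphs, and the solution of
the bipartite case by Wang, Lin, Carvalho, Lucchesi, Sanjith and Little
\cite{wlclsl13}. Bricks are then treated by induction, using the generation
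theorem of Norine and Thomas \cite{noth07} and a case analysis of the ways in
which an odd wheel or the Murty graph can be expanded.

\smallskip
The proof given here is direct. Theorems~\ref{thm:odd} and~\ref{thm:even} serve
only for the equivalence of (i) and (ii); the equivalence of (ii) and (iii),
including the bipartite case, is proved from first principles. After disposing
of multiple edges, we show that a bicycle-free graph has a conformal $4$-cycle.
If two opposite vertices of some such cycle have a third common neighbour, then
the graph is $K_{3,3}$, $K_4\odot K_{3,3}$ or the Murty graph. Otherwise it is
an odd wheel.

\smallskip
Several ideas are borrowed. Deleting a short cycle and examining the leaves of
what remains is the usual approach to the theorem of Dirac \cite{dira63} and
Lov\'asz \cite{lova65} on graphs without two disjoint cycles. Alternating trees
and the shrinking of odd cycles are due to Edmonds \cite{edmo65}.
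Lemma~\ref{lem:unique} is known; see Dai, Lu and Zhang
\cite[Section~2.2]{dlz26} and the reference given there. Those authors use it
to find two cubic vertices next to an edge of a solid brick that lies in only
one perfect matching, and they go on to build an odd wheel. Our proof of
Proposition~\ref{prop:wheel} opens in the same way, with a $4$-cycle in place
of that edge.

\section{Matching covered graphs}

\subsection{Unique perfect matchings}

A {\it leaf} is a vertex of degree one. Let $F$ be a graph with exactly one
perfect matching $M$. An {\it exit path} from a vertex $z$ is an
$M$-alternating path that starts at $z$, ends at a leaf of $F$, and has its
first and last edges in $M$. Such a path is odd and conformal in $F$, and its
interior is matchable.

\begin{lem}\label{lem:unique}
Let $F$ be a graph with exactly one perfect matching $M$.
\begin{enumerate}[(i)]
\item For each vertex $z$, either $F-z$ has a conformal odd cycle, or there is
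an exit path from~$z$.
\item If $F$ is bicycle-free and has at least one vertex, then $F$ has a leaf.
\end{enumerate}
\end{lem}
\begin{proof}
Note that $F$ has no $M$-alternating cycle. Let $(z_1,\dots,z_{2r})$ be a
longest $M$-alternating path that starts at $z_1=z$ and has its first and last
edges in $M$. If $z_{2r}$ is not a leaf, then an edge outside $M$ joins it to
some $z_i$. The index $i$ is even, since otherwise this edge would close an
$M$-alternating cycle. The odd cycle $(z_i,\dots,z_{2r})$ is conformal in
$F-z$, as we may match $z_2,\dots,z_{i-1}$ along the path and use $M$ off the
path. This proves (i).

\smallskip
For (ii), choose $z$ so that the path is as long as possible, and suppose that
neither end is a leaf. As above, $z_{2r}$ is adjacent to some $z_i$ with $i$
even, and $z_1$ is adjacent to some $z_j$ with $j$ odd and $j>1$. If $j<i$, then
$(z_1,\dots,z_j)$ and $(z_i,\dots,z_{2r})$ form a conformal bicycle. If $i<j$,
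then $(z_1,\dots,z_i,z_{2r},z_{2r-1},\dots,z_j)$ is an $M$-alternating cycle.
Both are impossible.
\end{proof}

We call a set $K\subseteq V(G)$ a {\it core} if $G-K$ is matchable and the
induced subgraph $G[K]$ has a conformal even cycle. For instance, the vertex set
of a conformal even cycle of $G$ is a core.

\begin{prop}\label{prop:core}
If $K$ is a core of a bicycle-free graph $G$, then $G-K$ is bicycle-free and
has exactly one perfect matching.
\end{prop}
\begin{proof}
Since $G[K]$ is matchable, a conformal bicycle of $G-K$ would be one of $G$. Two
perfect matchings of $G-K$ would yield a conformal cycle of $G-K$, which would
form a conformal bicycle of $G$ with the cycle in $G[K]$.
\end{proof}

Thus Lemma~\ref{lem:unique} applies to $G-K$ for every core $K$. We use this
without further mention.

\subsection{Proof of Theorem~\ref{thm:main}}

The substance of the Main Theorem is the following statement about simple
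graphs, which is proved in Section~\ref{sec:simple}.

\begin{thm}\label{thm:simple}
Every simple bicycle-free matching covered graph of minimum degree at least
three is $K_{3,3}$, $K_4\odot K_{3,3}$, the Murty graph or an odd wheel.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Statements (i) and (ii) are equivalent by Theorems~\ref{thm:odd}
and~\ref{thm:even}.

\smallskip
We next show that (iii) implies (ii). The graphs in (a)--(d) do not even have two
disjoint cycles. Suppose that a graph in (e) or (f) has a conformal bicycle.
Neither of its cycles is $(t_1,t_2,t_3)$, for the other cycle and a matching
would then cover the three pairwise nonadjacent vertices $b_i$ with the help of
only $a_1$ and $a_2$. Hence each cycle contains exactly one of $a_1$ and $a_2$,
and therefore two of the three vertices $b_i$. This is absurd.

\smallskip
Now assume (ii). If $|V(G)|=2$ then we have (a), so assume that $|V(G)|\geq4$.
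As $G$ is matching covered, each vertex has at least two neighbours. The ends of
a multiple edge form a core, so
\begin{equation}\label{eq:multiple}
\text{if $uv$ is a multiple edge, then $G-u-v$ has exactly one perfect
matching.}
\end{equation}

Suppose that a vertex $v$ has only two neighbours $u$ and $w$. One of them, say
$u$, is joined to $v$ by a multiple edge. Each edge at $w$ that does not go to
$v$ lies in a perfect matching, and this matching pairs $v$ with $u$. By
(\ref{eq:multiple}), there is just one such edge $ww'$. Since $w$ has degree at
least three, $vw$ is multiple. Now $w$ has only two neighbours $v$ and $w'$, and
the same argument, applied to $w$, shows that $ww'$ is multiple. This is a
contradiction.

\smallskip
Hence the underlying simple graph of $G$ has minimum degree at least three, and
it is one of the graphs in Theorem~\ref{thm:simple}. If it is $K_4$ then we have
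(c), since two disjoint cycles would span $G$. In the other graphs,
(\ref{eq:multiple}) tells us which edges may be multiple. Deleting the ends of
an edge of $K_{3,3}$, or of a rim edge of a wheel on at least six vertices,
leaves a graph with a spanning even cycle. In the two graphs of
Figure~\ref{fig:murty}, deleting the ends of $a_1b_1$ leaves the spanning cycle
$(a_2,b_2,t_2,t_1,t_3,b_3)$, and deleting the ends of $b_1t_1$ or of $t_2t_3$
leaves the conformal cycle $(a_1,b_2,a_2,b_3)$. By symmetry, only spokes and the
edge $a_1a_2$ can be multiple. This proves (iii).
\end{proof}

\section{Simple graphs}\label{sec:simple}

Throughout this section, $G$ is a simple bicycle-free matching covered graph of
minimum degree at least three. Observe that, for any core $K$, each leaf of
$G-K$ has at least two neighbours in $K$. When a vertex $v$ outside a path $P$
is adjacent to both ends of $P$, we denote the resulting cycle by $v+P$.

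\subsection{Finding a conformal $4$-cycle}

\begin{prop}\label{prop:four}
The graph $G$ has a conformal $4$-cycle.
\end{prop}
\begin{proof}
Call an odd cycle {\it shrinkable} if contracting its vertex set to one vertex
yields a matchable graph. Let $Q$ be a shortest shrinkable odd cycle; if there
is none, let $Q$ be any single vertex. Let $H$ be obtained from $G$ by
contracting $V(Q)$ to a vertex $q$, keeping parallel edges. Then $H$ has a
perfect matching $M$. Let $qs$ be its edge at $q$.

\smallskip
Conformal bicycles of $H$, and conformal cycles of $H$ that avoid $q$, lift to
$G$. Indeed, if $q$ is covered by a matching edge whose end in $Q$ is $a$, then
add the perfect matching of $Q-a$. If $q$ lies on a cycle whose edges at $q$
end in $a,b\in V(Q)$, then insert the even $ab$-path of $Q$ (a single vertex if
$a=b$) and match the other vertices of $Q$ along $Q$. In particular, $H$ is
bicycle-free.

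\smallskip
Grow a maximal $M$-alternating tree in $H-q=G-Q$ from the root $s$. Let $S$ and
$N$ be its sets of vertices at even and at odd distance from $s$. By maximality,
every neighbour of a vertex of $S$ lies in $S\cup N\cup\{q\}$. Switching $M$
along a path of the tree shows that $G-Q-x$ is matchable for each $x\in S$.

\smallskip
An edge with both ends in $S$ would close an odd cycle $Z$ with the tree.
Exactly one edge of $M$ would leave $Z$, so $Z$ would be shrinkable, and hence
$Q$ would be a cycle. Switching $M$ along the path of the tree from $s$ to $Z$
would then show that $Q$ and $Z$ form a conformal bicycle. So there is no such
edge.

\smallskip
The edges of $H$ that have an end in $S$ therefore form a bipartite graph $H'$
with color classes $S$ and $N\cup\{q\}$, in which each vertex of $S$ has degree
at least three. The matching $M$ shows that $H'$ is matchable and conformal in
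$H$. Hence $H'$ is bicycle-free.

\medskip\noindent
{\bf Case 1:} No conformal cycle of $H'$ avoids $q$.

\smallskip\noindent
Then $H'-q-s$ has exactly one perfect matching. If $N$ is empty, let $x:=s$.
Otherwise, as $H'$ has no odd cycle, there is an exit path in $H'-q-s$ from a
vertex of $N$; let $x\in S$ be the leaf at which it ends. In either case, at
least two edges join $x$ to $q$. As $G$ is simple, $Q$ is a cycle and $x$ has two
neighbours on it. They divide $Q$ into an even path $A$ and an odd path $A'$.

The odd cycle $x+A'$ is shrinkable: match the first internal vertex of $A$ with
the contracted vertex, match the other internal vertices along $A$, and add a
perfect matching of $G-Q-x$. By the choice of $Q$, the path $A$ has length two.
So $x+A$ is a $4$-cycle. It is conformal, because the interior of $A'$ and
$G-Q-x$ are both matchable.

\medskip\noindent
{\bf Case 2:} Some conformal cycle of $H'$ avoids $q$.

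\smallskip\noindent
Let $C$ be a shortest such cycle. It is conformal in $G$, so it suffices to show
that it has length four. A chord of $C$ in $H'$ would give a shorter such cycle.
Hence each $c\in S\cap V(C)$ has a neighbour in $H'-C$. Let $P_c$ be any path
that consists of an edge from $c$ to $H'-C$ followed by an exit path of $H'-C$.
It ends at a leaf $x\in S$ of $H'-C$, and $x$ has at least two neighbours on
$C$.

Let $a$ and $b$ be any two of these neighbours. They divide $C$ into two paths,
a path $A$ through $c$ and a path $A'$. The cycle $x+A'$ avoids $q$, and it is
conformal in $H'$ because $A-a-b-c$ and $P_c-x$ are matchable. By the choice of
$C$, the path $A$ has length two. Thus
\begin{equation}\label{eq:twin}
\text{the neighbours of $x$ on $C$ are precisely the two neighbours of $c$ on
$C$.}
\end{equation}

Now take two vertices $c,c'\in S\cap V(C)$, and let $d$ and $d'$ be their mates
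in a perfect matching of $C$. If $P_c$ and $P_{c'}$ were disjoint, then $d+P_c$
and $d'+P_{c'}$ would form a conformal bicycle of $H'$. So $P_{c'}$ meets $P_c$.
It first does so by an edge outside the perfect matching of $H'-C$, and hence at
a vertex of $N\cup\{q\}$. Following $P_c$ from that vertex on gives another
choice of $P_{c'}$, one that ends at $x$. By (\ref{eq:twin}), $c$ and $c'$ have
the same two neighbours on $C$. Hence $C$ has length four. This proves
Proposition~\ref{prop:four}.
\end{proof}

\subsection{Three common neighbours}

\begin{prop}\label{prop:three}
If two opposite vertices of a conformal $4$-cycle of $G$ have at least three
common neighbours, then $G$ is $K_{3,3}$, $K_4\odot K_{3,3}$ or the Murty graph.
\end{prop}
\begin{proof}
Let $u$ and $v$ be the two vertices, let $B$ be the set of their common
neighbours, and let $W:=G-u-v$. Call a pair $\{b,b'\}\subseteq B$ {\it good} if
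the $4$-cycle $(u,b,v,b')$ is conformal; in that case $W-b-b'$ has exactly one
perfect matching. By hypothesis, $|B|\geq3$ and some pair is good.

\begin{sta}\label{sta:pair}
Let $\{b,b'\}$ be good, and let $M$ be a perfect matching of $G$ that matches
neither $u$ nor $v$ into $\{b,b'\}$. Then $W$ is matchable, and $M$ matches
neither $u$ nor $v$ into $B$.
\end{sta}

This is clear if $uv\in M$. Otherwise let $uz,vz'\in M$. The union of
$M\setminus\{uz,vz'\}$ and the perfect matching $M'$ of $W-b-b'$ contains two
disjoint paths whose ends are $z,z',b,b'$ and whose union is conformal in $W$.
If we could close one path through $u$ and the other through $v$, we would have
a conformal bicycle. Hence one path joins $z$ to $z'$, the other joins $b$ to
$b'$, and neither $z$ nor $z'$ is in $B$. Switching $M'$ along the second path
gives a perfect matching of $W$. This proves \ref{sta:pair}.

\begin{sta}\label{sta:triple}
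There are three vertices $b_1,b_2,b_3\in B$, any two of which form a good pair.
\end{sta}

Suppose first that $W$ is not matchable. By \ref{sta:pair}, every perfect
matching of $G$ matches $u$ or $v$ into every good pair. Let $\{b_1,b_2\}$ be
good and let $b_3$ be a third vertex of $B$. A perfect matching that contains
$ub_3$ matches $v$ with, say, $b_2$. So $\{b_2,b_3\}$ is good. A perfect matching
that contains an edge of $W$ at $b_2$ must now match $u$ and $v$ with $b_1$ and
$b_3$. So $\{b_1,b_3\}$ is good.

\smallskip
Now suppose that $W$ is matchable. Comparing a perfect matching of $W$ with that
of $W-b-b'$, for a good pair $\{b,b'\}$, we find an odd path that is conformal
in $W$ and has both ends in $B$. Let $P$ be a shortest such path, with ends
$b_1$ and $b_2$. No internal vertex of $P$ lies in $B$, for it would divide $P$
into two paths of which the odd one is conformal and shorter. The pair
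$\{b_1,b_2\}$ is good, and $K:=V(P)\cup\{u,v\}$ is a core. We record two facts.
\begin{enumerate}[(a)]
\item For each $y\in V(P)$, there is an end $b_i\neq y$ of $P$ such that
$P-y-b_i$ is matchable.
\item If $z\notin K$ is adjacent to $v$, then $G-K$ has an exit path from $z$,
and no such path ends at a neighbour of $v$. The same holds with $u$ in place of
$v$.
\end{enumerate}
Fact (a) holds because $P$ is odd. For (b), a conformal odd cycle of $G-K-z$
would form a conformal bicycle with $u+P$, as $v$ can be matched with $z$. So
would the cycle $v+P'$, if an exit path $P'$ from $z$ ended at a neighbour of
$v$.

\smallskip
Let $b_3$ be a third vertex of $B$. By (b), there is an exit path from $b_3$
whose end $x$ is adjacent to neither $u$ nor $v$. So $x$ has two neighbours on
$P$. For each such neighbour $y$, fact (a) and the interior of the exit path
give a perfect matching of $W-b_3-b_i$ that contains $xy$, where $i\in\{1,2\}$.
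These two matchings differ at $x$, so by uniqueness they belong to different
values of $i$. This proves \ref{sta:triple}.

\begin{sta}\label{sta:uv}
All neighbours of $u$ and of $v$ lie in $\{u,v,b_1,b_2,b_3\}$.
\end{sta}

Suppose that, say, $v$ has a neighbour $z$ outside this set. No perfect matching
contains both $vz$ and an edge $ub_i$, by \ref{sta:pair} applied to the pair
$\{b_1,b_2,b_3\}\setminus\{b_i\}$. Since $vz$ lies in some perfect matching,
\ref{sta:pair} also shows that $W$ is matchable, so $P$ and $K$ are defined. If
$z\in V(P)$, let $y:=z$. Otherwise, by (b), there is an exit path from $z$ whose
end $x$ has a neighbour $y$ on $P$; match $x$ with $y$, and match the interior
of the exit path along itself. In both cases (a) yields a perfect matching of
$G$ that contains $vz$ and an edge $ub_i$. This contradiction proves
\ref{sta:uv}.

\medskip
For $\{i,j,k\}=\{1,2,3\}$, let $t_i$ be the mate of $b_i$ in the perfect
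matching of $W-b_j-b_k$.

\begin{sta}\label{sta:cubic}
The only neighbour of $b_i$ in $W$ is $t_i$.
\end{sta}

Suppose that, say, $b_1$ has a neighbour $z\neq t_1$ in $W$. By symmetry we may
assume that $z\neq b_2$. A perfect matching of $G$ that contains $b_1z$ cannot
match $u$ and $v$ with $b_2$ and $b_3$, so by \ref{sta:uv} it contains $uv$. Thus
$T:=(u,v,b_2)$ is a triangle. Let $C:=(u,b_1,v,b_2)$. A conformal odd cycle of
$G-C-z$ would form a conformal bicycle with $T$, as $b_1$ can be matched with
$z$. So $G-C$ has an exit path $P'$ from $z$. Its end $x$ is not adjacent to
$b_1$, or else $b_1+P'$ and $T$ would form a conformal bicycle. Hence $x$ is
adjacent to $u$ or $v$, and $x=b_3$ by \ref{sta:uv}. But then $b_1z$ and the
interior of $P'$ give a perfect matching of $W-b_2-b_3$ that contains $b_1z$.
This contradicts $z\neq t_1$ and proves \ref{sta:cubic}.

\medskip
Let $R:=W-b_1-b_2-b_3$. The only edges between $R$ and the rest of $G$ are the
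three edges $b_it_i$. If $R$ is a single vertex, then $G$ is $K_{3,3}$, because
an edge $uv$ would lie in no perfect matching. Assume that $R$ has more
vertices. If two of the $t_i$ coincide, choose the numbering so that $t_1=t_2$.

The set $\{u,v,b_1,b_2,b_3,t_1\}$ is a core, and deleting it leaves $R-t_1$.
Each leaf of $R-t_1$ has two neighbours among $t_1$, $b_2$ and $b_3$. By our
numbering, it is not adjacent to both $b_2$ and $b_3$. So each leaf is $t_2$ or
$t_3$, is adjacent to $t_1$, and has degree three in $G$. By
Lemma~\ref{lem:unique}(ii), there is a leaf $t_j$; let $\{j,k\}=\{2,3\}$. A
conformal odd cycle of $R-t_1-t_j$ would form a conformal bicycle with
$(u,b_1,t_1,t_j,b_j)$, as $v$ can be matched with $b_k$. So there is an exit path
from $t_j$, and it ends at a second leaf.

Hence $t_1,t_2,t_3$ are distinct, and $t_2$ and $t_3$ have degree three and are
adjacent to $t_1$. Since the $t_i$ are distinct, any numbering is allowed. Thus
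each $t_i$ has degree three and is adjacent to the other two. As $G$ is
connected, $R$ is the triangle $(t_1,t_2,t_3)$. So $G$ is the Murty graph if $u$
and $v$ are adjacent, and $K_4\odot K_{3,3}$ otherwise. This proves
Proposition~\ref{prop:three}.
\end{proof}

\subsection{Odd wheels}

\begin{prop}\label{prop:wheel}
If no two opposite vertices of a conformal $4$-cycle of $G$ have three common
neighbours, then $G$ is an odd wheel.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:four}, $G$ has a conformal $4$-cycle $C$. If $C$ spans
$G$, then $G$ is $K_4$. Assume that it does not. A leaf of $G-C$ has at least two
neighbours on $C$, and no two of them are opposite. So it has degree three in
$G$ and is adjacent to both ends of an edge of $C$; we say that it {\it sits on}
this edge.

\smallskip
Let $x$ be a leaf of $G-C$. A conformal odd cycle of $G-C-x$ would form a
conformal bicycle with the triangle on $x$ and its neighbours in $C$. So there is
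an exit path $P$ from $x$ to another leaf $x'$. The edges on which $x$ and $x'$
sit are not disjoint, or else the two triangles would form a conformal bicycle.

Suppose that both sit on the same edge $cd$. Then $C':=(x,c,x',d)$ is again a
conformal $4$-cycle that does not span $G$. Each edge of $C'$ has $x$ or $x'$ as
an end, and each of these has at most one neighbour outside $C'$. So no two
leaves of $G-C'$ sit on the same edge, and we may start afresh with $C'$ in
place of $C$.

\smallskip
We may therefore assume that $C=(h,w_1,w_2,w_3)$, that $x$ sits on $hw_3$, and
that $x'$ sits on $hw_1$. Let $Q$ be the odd cycle formed by $P$ and the path
$(x',w_1,w_2,w_3,x)$; see Figure~\ref{fig:wheel}. The set $K:=V(Q)\cup\{h\}$ is a
core. Call an edge {\it stray} if it has an end on $Q$, but is neither an edge of
$Q$ nor incident with $h$. No stray edge is incident with $x$ or $x'$. We shall
show that there is no stray edge at all.

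\begin{figure}[!htb]
\centering
\begin{tikzpicture}
\node[vx,label=below:$h$] (h) at (0,0) {};
\node[vx,label=left:$x'$] (xp) at (200:1.6) {};
\node[vx,label=above left:$w_1$] (w1) at (145:1.6) {};
\node[vx,label=above:$w_2$] (w2) at (90:1.6) {};
\node[vx,label=above right:$w_3$] (w3) at (35:1.6) {};
\node[vx,label=right:$x$] (x) at (-20:1.6) {};
\draw (xp)--(w1)--(w2)--(w3)--(x);
\draw (xp)--(h)--(w1);
\draw (x)--(h)--(w3);
\draw[dashed] (xp) to[out=-65,in=245] node[below]{$P$} (x);
\end{tikzpicture}
\caption{The cycle $Q$ and the vertex $h$ in the proof of
Proposition~\ref{prop:wheel}}
\label{fig:wheel}
\end{figure}

Let $az$ be a stray edge, with $a\in V(Q)$. Then one of the following holds.
\begin{enumerate}[(A)]
\item The graph $G-(K\setminus\{a\})$ has a conformal odd cycle. In this case we
put $b:=a$.
\item There is an odd path $L$ from $a$ to another vertex $b$ of $Q$ such that
the first and last edges of $L$ are stray, no internal vertex of $L$ is in $K$,
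and $G-K-L$ is matchable.
\end{enumerate}
Indeed, if $z\in V(Q)$ then (B) holds with $L=az$. If $z\notin K$ and $G-K-z$ has
a conformal odd cycle, then (A) holds. Otherwise $G-K$ has an exit path from
$z$. Its end has a neighbour $b$ on $Q$, and this gives (A) if $b=a$, and (B) if
$b\neq a$.

\smallskip
In case (A), let $I$ be the path $Q-a$. In case (B), let $I$ and $J$ be the
interiors of the odd and of the even $ab$-path of $Q$, respectively. Thus $I$
has an even number of vertices (possibly none), and $J$ has an odd number.
Number the vertices of each of them $1,2,\dots$ from either end. Neither of the
following can occur:
\begin{enumerate}[(1)]
\item $h$ has neighbours in $I$ at positions $i<j$, with $i$ odd and $j$ even;
\item $h$ has neighbours in $J$ at positions $i<j$, with $i$ and $j$ odd.
\end{enumerate}
For in either event, $h$ and the subpath from position $i$ to position $j$ form
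a cycle, and the rest of $I$ (or of $J$) is matchable. A second cycle, completing
a conformal bicycle, is the cycle given by (A), or else the union of $L$ and the
other $ab$-path of $Q$.

\smallskip
Suppose first that $a=w_2$. If $b\in\{w_1,w_3\}$, then both ends of $J$ are
neighbours of $h$, and (2) occurs. Otherwise, since $b\notin\{x,x'\}$, the path
$I$ begins with $w_3,x$ or with $w_1,x'$, and (1) occurs. Hence no stray edge is
incident with $w_2$. As $w_2$ has degree at least three, it is adjacent to $h$.

\smallskip
Now $x',w_1,w_2,w_3,x$ are five consecutive vertices of $Q$, all adjacent to
$h$, and neither $a$ nor $b$ is among $x',w_2,x$. If $\{a,b\}$ contains neither
$w_1$ nor $w_3$, then all five vertices occur consecutively in $I$ or in $J$. If
it contains exactly one of them, say $w_1$, then $I$ or $J$ begins with
$w_2,w_3,x$. If it contains both, then $I=P$, and both its ends are adjacent to
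$h$. In every case (1) or (2) occurs.

\smallskip
So there is no stray edge. Each vertex of $Q$ is therefore adjacent to $h$, and
has no other neighbour apart from its two neighbours along $Q$. It follows that
$G-K$ has no leaf, and so $K=V(G)$ by Lemma~\ref{lem:unique}(ii). Thus $G$ is the
odd wheel with rim $Q$ and hub $h$. This proves Proposition~\ref{prop:wheel}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:simple}}

The graph $G$ satisfies the hypothesis of Proposition~\ref{prop:three} or that
of Proposition~\ref{prop:wheel}. In the first case it is $K_{3,3}$,
$K_4\odot K_{3,3}$ or the Murty graph, and in the second it is an odd wheel.
This proves Theorem~\ref{thm:simple}, and with it the Main Theorem. \qed

\end{document}
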